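# A short proof that generic vector space endomorphisms preserve NATP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chini proved that adding a generic endomorphism with prescribed kernel configuration to a definable vector space preserves NATP. We give a short proof that treats all kernel configurations at once. It needs no axiomatization of the model companion and no description of its definable sets. Apart from textbook model theory, its only input is the Ramsey theorem for trees, in fixed point form. The same argument shows that NSOP₁ is preserved, as Chini expected.

## 1. Introduction

Let $K$ be a field. Let $T$ be a model-complete $L$-theory, not necessarily complete, that defines an infinite $K$-vector space $V$ without parameters. As in [C4], we write elements of $V$ as single elements, although they may be tuples.

Fix a set $\mathcal E$ of pairs of polynomials from $K[X]$. Call an endomorphism $\theta$ of a $K$-vector space *admissible* if
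$$\ker\alpha(\theta)\subseteq\ker\beta(\theta)\qquad\text{for all }(\alpha,\beta)\in\mathcal E .$$
Let $T_{\mathcal E}$ be the $L\cup\{\theta\}$-theory consisting of $T$ and the statements that $\theta$ is an admissible endomorphism of $V$ and is $0$ outside $V$.

For every kernel configuration $C$, Chini's theory $T^C_\theta$ is a consistent theory of this form:

- If $C$ is algebraic, take $\mathcal E=\{(0,\operatorname{MiPo}(C))\}$.
- If $C$ is transcendental, take the pairs $(f^{C(f)+1},f^{C(f)})$, where $f$ is monic irreducible and $C(f)<\infty$.

A formula $\varphi(x,y)$ has the *antichain tree property* (ATP) of Ahn and Kim [AK] if some model contains parameters $(a_\eta)_{\eta\in2^{<\omega}}$ with two properties. The set $\{\varphi(x,a_\eta):\eta\in A\}$ is consistent for every finite antichain $A$, and $\varphi(x,a_\eta)\wedge\varphi(x,a_\mu)$ is inconsistent for distinct comparable $\eta,\mu$. A theory is *NATP* if no formula has ATP.

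**Theorem 1.** *Suppose that $T_{\mathcal E}$ is consistent and has a model companion $T^*$. Then $T^*$ is NATP if and only if $T$ is NATP.*

**Previous work.** Chini [C1, Theorem 3.39] showed that every $T^C_\theta$ has a model companion when $T$ satisfies a definability condition called (H4). The main theorem of [C4] is Theorem 1 for $T^C_\theta$ under (H4). To my knowledge, the proof in [C4] is the only one so far. Preservation of NATP by other constructions is proved in [AKLL], [KK] and [Kim].

The proof in [C4] rests on the characterization of existentially closed models, the ring $R_C$ and the Transformation Lemma from [C1], and on the description of definable sets from [C2]. It develops a calculus of staged sequence-systems and minimizes a rank in $\mathbb N^4$. It then analyses algebraic sets over strongly indiscernible trees. It also uses tree Ramsey theorems and the results of [AKL] on $k$-ATP and on disjunctions.

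**What is new.** The main contribution is the proof. Of the tools just listed it keeps only the tree Ramsey theorem, and it makes no case distinction on $C$. Condition (H4) is not used: it suffices that the companion exists. Section 5, which is not needed for Theorem 1, proves the preservation of NSOP₁ that is left open in the introduction of [C4].

**Outline.** Given an ATP formula of $T^*$, we choose on each antichain a type of a common solution together with its existential witnesses. We make these choices coherent and invariant under the automorphisms of a homogeneous tree. If $T$ is NATP, their $L$-parts glue to one invariant type on the whole tree. Invariance forces each linear relation between witnesses at two comparable nodes to be a sum of two relations on antichains. This lets us define $\theta$ on those witnesses, which produces a common solution at two comparable nodes.

Two devices are borrowed. The substitution of antichains for nodes in Lemma 4 appears in [KK, proof of Theorem 3.2] and, in another form, in [C4, §3.2]. The subtraction of two linear relations sharing a lower node, used in Claim 2, also appears in [C4, §3.2].

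## 2. A homogeneous tree

For binary words, juxtaposition is concatenation and $\eta\lhd\mu$ means that $\eta$ is a proper initial segment of $\mu$. We write $\perp$ for incomparability and $\eta\wedge\mu$ for the longest common initial segment. Regard $2^{<\omega}$ as a structure with the relations $\lhd$, $<_{\rm lex}$ and
$$S(\eta,\mu,\nu)\iff \eta\perp\mu\ \text{ and }\ (\eta\wedge\mu)\perp\nu .$$
Thus $S$ records which two elements of a three-element antichain separate last. The function $\wedge$ is not in the language.

**Fact 2.** *There is a countable structure $I\supseteq 2^{<\omega}$ such that, with $G=\operatorname{Aut}(I)$ in the topology of pointwise convergence:*

*(a) Every finite substructure of $I$ embeds in $2^{<\omega}$, and every isomorphism between finite substructures of $I$ extends to an element of $G$.*

*(b) Every continuous action of $G$ on a nonempty compact Hausdorff space has a fixed point.*

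Here $I$ is the ordered universal homogeneous binary tree $(\mathbb S_2;\le,C,\prec)$ of [BBPP, §3.2], with both orders reversed. Their ternary relation is our $S$, up to the order of the arguments. This structure is homogeneous and has the same finite substructures as $2^{<\omega}$, so it contains a copy of $2^{<\omega}$. Its Ramsey property is deduced from Leeb's theorem in [BBPP, §3.2]. Part (b) then follows from [KPT, §4]: the automorphism group of a countable ordered homogeneous relational structure has this fixed point property if and only if its finite substructures form a Ramsey class.

For finite $F\subseteq I$, let $G_F$ be the pointwise stabilizer of $F$. A *$G$-model* is a structure $M$ with an action of $G$ by automorphisms such that every element lies in one of the sets
$$M_F=\{m\in M: gm=m\text{ for all }g\in G_F\}.$$
Note that $gM_F=M_{gF}$, and that $M_F\subseteq M_{F'}$ when $F\subseteq F'$.

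Fix a tuple of variables $x$ and disjoint copies $z_\eta$ ($\eta\in I$) of a further, possibly infinite, tuple $z$. Then $G$ acts on formulas over $M$ in these variables: it moves the parameters, fixes $x$, and sends $z_\eta$ to $z_{g\eta}$. Consistency and $\vdash$ are always relative to the elementary diagram of $M$, so $G$ preserves them.

An *$F$-formula* is a formula with parameters in $M_F$ and free variables among $x$ and the $z_\eta$ with $\eta\in F$. Every formula is an $F$-formula for some finite $F$. By definition:

$$\text{If $\chi$ is an $F$-formula, then $g\chi$ is a $gF$-formula and depends only on $g|_F$.}\tag{1}$$

Every compact space to which we apply Fact 2(b) is a space of types or of families of types. Each subbasic clopen set is given by one formula and is preserved by some $G_F$, so these actions are continuous.

## 3. Types on antichains

This section involves no vector spaces. Let $M$ be a $G$-model. A *coherent family* assigns to each finite antichain $A\subseteq I$ a maximal consistent set $p_A$ of $A$-formulas, so that $p_B\subseteq p_A$ whenever $B\subseteq A$. The family is *invariant* if $gp_A=p_{gA}$ for all $g$ and $A$.

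**Lemma 3.** *Let $(a_\eta)_{\eta\in I}$ be tuples in $M$ with $ga_\eta=a_{g\eta}$. Let $\Phi(x,y,z)$ be a set of formulas without parameters such that $\Phi_A=\bigcup_{\eta\in A}\Phi(x,a_\eta,z_\eta)$ is consistent for each finite antichain $A$. Then there is an invariant coherent family with $p_A\supseteq\Phi_A$ for all $A$.*

*Proof.* The coherent families with $p_A\supseteq\Phi_A$ form a closed $G$-invariant subset of a product of Stone spaces. By Fact 2(b), it suffices to show that this subset is nonempty. By compactness, we need only define $p_A$ coherently for the antichains $A$ in a given finite set $F$. By Fact 2(a), we may assume $F\subseteq2^{<\omega}$.

For a word $\eta=\epsilon_1\epsilon_2\cdots\epsilon_s$, put $\eta^*=1\epsilon_11\epsilon_2\cdots1\epsilon_s0$. The image $F^*$ is an antichain, so $\Phi_{F^*}$ extends to a maximal consistent set $r$ of $F^*$-formulas. On each antichain $A\subseteq F$, the map $\eta\mapsto\eta^*$ is an embedding, so it agrees there with some $g_A\in G$. Let $p_A$ consist of the $A$-formulas $\chi$ with $g_A\chi\in r$. Then $p_A$ is maximal consistent and contains $\Phi_A$. If $B\subseteq A$, then $g_A$ and $g_B$ agree on $B$, so $p_B\subseteq p_A$ by (1). ∎

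The next lemma is the only place where NATP is used.

**Lemma 4 (gluing).** *If $\operatorname{Th}(M)$ is NATP, then the union of any invariant coherent family extends to a $G$-invariant complete type $q(x,(z_\eta)_{\eta\in I})$ over $M$.*

*Proof.* By Fact 2(b), it suffices to show that the union is consistent. For finite $F\subseteq I$, let $p_F$ be the union of the $p_A$ over all antichains $A\subseteq F$. We show that $p_F$ is consistent by induction on the number of elements of $F$ that are not $\lhd$-maximal in $F$. If there are none, then $F$ is an antichain and we are done.

Otherwise, assume $F\subseteq2^{<\omega}$ and let $\nu$ be a longest non-maximal element of $F$. Then
$$F=H\cup\{\nu\}\cup\nu Z,$$
where no element of $H$ extends $\nu$, and $Z$ is a nonempty antichain of nonempty words. If $Y$ is a finite antichain of extensions of $\nu$, then every non-maximal element of $H\cup Y$ lies in $H$ and is non-maximal in $F$. So, by induction,
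$$p_{H\cup Y}\text{ is consistent for every such }Y.\tag{2}$$

Suppose that $p_F=p_{H\cup\{\nu\}}\cup p_{H\cup\nu Z}$ is inconsistent. Choose jointly inconsistent finite conjunctions from the two parts. In each, existentially quantify the variables indexed outside $H$; these are not shared between the parts. This gives an $(H\cup\{\nu\})$-formula $\delta$ and an $(H\cup\nu Z)$-formula $\delta'$, each implied by the corresponding part, with $\delta\wedge\delta'$ inconsistent. Their free variables lie among $x$ and the $z_\eta$ with $\eta\in H$.

Given words $\nu\unlhd\mu\unlhd\rho$, consider the map on $F$ that fixes $H$ pointwise, sends $\nu$ to $\mu$, and sends $\nu\zeta$ to $\rho\zeta$ for $\zeta\in Z$. It preserves the relations on $\{\nu\}\cup\nu Z$. It also preserves those involving $H$, since it only moves nodes within the cone above $\nu$. Hence it extends to some $g\in G$.

By (1), $g\delta$ depends only on $\mu$, and $g\delta'$ only on $\rho$. Call them $\delta_\mu$ and $\delta'_\rho$. They differ from $\delta$ and $\delta'$ only in their parameters. By invariance,
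$$p_{H\cup\{\mu\}}\vdash\delta_\mu,\qquad p_{H\cup\rho Z}\vdash\delta'_\rho,\qquad \delta_\mu\wedge\delta'_\rho\text{ is inconsistent if }\mu\unlhd\rho.\tag{3}$$

Fix $\zeta\in Z$. For a word $\sigma=\epsilon_1\cdots\epsilon_s$, put
$$h(\sigma)=\nu\,\zeta\epsilon_1\cdots\zeta\epsilon_s,\qquad \gamma_\sigma=\delta_{h(\sigma)\zeta}\wedge\delta'_{h(\sigma)} .$$
The $\gamma_\sigma$ are instances of a single formula. If $\sigma\lhd\tau$, then $h(\sigma)\zeta\unlhd h(\tau)$, so $\gamma_\sigma\wedge\gamma_\tau$ is inconsistent by (3). If $A\subseteq 2^{<\omega}$ is a finite antichain, then so is $Y=\bigcup_{\sigma\in A}h(\sigma)Z$. The set $p_{H\cup Y}$ is consistent by (2), and it implies $\gamma_\sigma$ for every $\sigma\in A$ by (3). Thus $\operatorname{Th}(M)$ has ATP, a contradiction. ∎

## 4. Proof of Theorem 1

Since $T$ is model complete, chains of models of $T_{\mathcal E}$ are $L$-elementary. Hence $T_{\mathcal E}$ is inductive, and every model of $T^*$ is a model of $T_{\mathcal E}$.

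**Lemma 5.** *Let $N\models T$, and let $\theta$ be an admissible endomorphism of a subspace $W\subseteq V(N)$. Then some model of $T^*$ is an $L$-elementary extension of $N$ whose endomorphism extends $\theta$.*

*Proof.* As $T_{\mathcal E}$ is consistent, some infinite vector space $U$ has an admissible endomorphism. Choose a cardinal $\kappa>|U|+|N|+|K|+|L|$ and $N'\succeq N$ with $|V(N')|=\kappa$. A complement of $W$ in $V(N')$ has dimension $\kappa$, so it is a direct sum of copies of $U$. Direct sums preserve admissibility, so $\theta$ extends to an admissible endomorphism of $V(N')$. Embed the resulting model of $T_{\mathcal E}$ in a model of $T^*$. The embedding is $L$-elementary because $T$ is model complete. ∎

Taking $W=0$ shows that if $T$ has ATP, then so does $T^*$. For the converse, suppose towards a contradiction that $T$ is NATP and that $\varphi(x,y)$ has ATP in some $M_0\models T^*$.

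### Step 1. An invariant $L$-type

As $T^*$ is model complete, we may take $\varphi$ existential. After introducing variables for the arguments and values of $\theta$, and using that $\theta$ vanishes outside $V$, we may write
$$\varphi(x,y)=\exists u\in V^n\ \psi(x,y,u,\theta u),$$
where $\psi$ is an $L$-formula and $\theta$ acts entrywise.

Expand $M_0$ by Skolem functions. In the expanded theory, consider the complete types in variables $(y_\eta)_{\eta\in I}$ which say that the formulas $\varphi(x,y_\eta)$ are consistent on finite antichains and inconsistent on distinct comparable pairs. They form a compact $G$-space, which is nonempty by Fact 2(a). Let $(a_\eta)_{\eta\in I}$ realize a fixed point, and let $M$ be its Skolem hull. Each map $a_\eta\mapsto a_{g\eta}$ extends uniquely to an automorphism of the hull, and each element is a term in finitely many $a_\eta$. Forgetting the Skolem functions, we obtain a $G$-model $M\models T^*$.

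Let $z=(z^0,z^1,\dots)$ be a sequence of $n$-tuples of variables, and put
$$\Phi(x,y,z)=\{\psi(x,y,z^0,z^1)\}\cup\{z^s\in V^n\wedge\theta z^s=z^{s+1}:s<\omega\}.$$
Lemma 3 gives an invariant coherent family with $p_A\supseteq\Phi_A$. The $L$-parts of the $p_A$ form an invariant coherent family for the $L$-reduct of $M$, whose theory is NATP. By Lemma 4, they lie in one $G$-invariant complete $L$-type $q$ over $M$. Let $b,(c_\eta)_{\eta\in I}$ realize $q$ in an elementary extension $N$ of the $L$-reduct of $M$.

### Step 2. Linear relations

Let $P$ be the vector space of formal sums $m+\ell$, where $m\in V(M)$ and $\ell$ is a finite $K$-linear combination of entries of the tuples $z^s_\eta$. Make $P$ a $K[X]$-module by
$$Xm=\theta m,\qquad Xz^s_\eta=z^{s+1}_\eta\quad\text{(entrywise)}.$$
The group $G$ acts on $P$ by module automorphisms. Let $P_F$ be the submodule of sums whose variables are indexed in $F$; the constant $m\in V(M)$ is unrestricted. Let $e:P\to V(N)$ be the $K$-linear map that substitutes $c_\eta$ for $z_\eta$. Since $q$ is invariant,
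$$e(t)\in V(M)\ \Longrightarrow\ e(gt)\in V(M)\qquad(t\in P,\ g\in G).\tag{4}$$

**Claim 1.** *If $A$ is a finite antichain and $t\in P_A$, then $e(t)=0$ if and only if $p_A\vdash t=0$.*

*Proof.* Write $t=m+\ell$. The condition $e(t)=0$ means $q\vdash t=0$. Suppose that one of $q$ and $p_A$ implies $m+\ell=0$. Both types are $G_A$-invariant, so the same type implies $gm+\ell=0$ for every $g\in G_A$. Thus $gm=m$ for all such $g$, that is, $m\in M_A$. Hence "$t=0$" is an $A$-formula in the language $L$, and $q$ and $p_A$ agree on such formulas. ∎

Now fix the four nodes
$$i=0,\qquad j=00,\qquad j'=01,\qquad k=1 .$$
Elements of $G$ send $(i,j)$ to $(i,j')$, and $(j,j')$ to $(j,k)$. The sets $\{i,k\}$ and $\{j,k\}$ are antichains.

**Claim 2.** *Let $(\alpha,\beta)\in\mathcal E\cup\{(1,X)\}$ and $t\in P_{\{i,j\}}$. If $e(\alpha t)=0$, then $e(\beta t)=0$.*

*Proof.* The same implication holds for $t\in P_A$ when $A$ is an antichain. Indeed, $p_A$ contains $\Phi_A$, so it implies $\alpha t=\alpha(\theta)(t)$ and $\beta t=\beta(\theta)(t)$. Also $\ker\alpha(\theta)\subseteq\ker\beta(\theta)$ in every model of $T^*$. So Claim 1 applies. We reduce to this case.

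Write $t=m+\ell(z_i)+\ell'(z_j)$, and suppose $e(\alpha t)=0$. Move $(i,j)$ to $(i,j')$ using (4), and subtract. This gives
$$e\big(\alpha(\ell'(z_j)-\ell'(z_{j'}))\big)\in V(M).$$
Put $d=\ell'(z_j)-\ell'(z_k)$. Moving $(j,j')$ to $(j,k)$ gives $e(\alpha d)=m_1$ for some $m_1\in V(M)$.

By Claim 1, the consistent type $p_{\{j,k\}}$ implies $\alpha(\theta)(d)=m_1$. So the equation $\alpha(\theta)(v)=m_1$ has a solution in an elementary extension of $M$, and hence a solution $m_2\in V(M)$. Put
$$t_1=d-m_2\in P_{\{j,k\}},\qquad t_2=t-t_1=m+m_2+\ell(z_i)+\ell'(z_k)\in P_{\{i,k\}} .$$
Then $e(\alpha t_1)=0$, and therefore $e(\alpha t_2)=0$. By the antichain case, $e(\beta t_1)=e(\beta t_2)=0$. Adding gives $e(\beta t)=0$. ∎

### Step 3. The contradiction

Let $W=e(P_{\{i,j\}})$, a subspace of $V(N)$ containing $V(M)$. By Claim 2 for $(1,X)$, the rule
$$\theta'(e(t))=e(Xt)$$
is a well-defined endomorphism of $W$. By Claim 2 for the pairs in $\mathcal E$, it is admissible. It extends the endomorphism of $V(M)$, and $\theta'c^0_\eta=c^1_\eta$ for $\eta\in\{i,j\}$.

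Lemma 5 gives $M'\models T^*$ that is an $L$-elementary extension of $N$ and whose endomorphism extends $\theta'$. Since $N\models\psi(b,a_\eta,c^0_\eta,c^1_\eta)$ for all $\eta$, we get
$$M'\models\varphi(b,a_i)\wedge\varphi(b,a_j).$$
But $M$ is a substructure of $M'$, so $M\preceq M'$ by model completeness of $T^*$. Thus $\varphi(x,a_i)\wedge\varphi(x,a_j)$ is consistent although $i\lhd j$. This contradiction proves Theorem 1. ∎

## 5. A by-product: preservation of NSOP₁

The property SOP₂ is defined like ATP, with consistency on chains and inconsistency on incomparable pairs. Mutchnik [Mu] proved that a theory is NSOP₁ if and only if it is NSOP₂.

**Theorem 6.** *Under the hypotheses of Theorem 1, $T^*$ is NSOP₁ if and only if $T$ is NSOP₁.*

*Proof.* Repeat the argument with SOP₂ in place of ATP, indexing coherent families by finite chains. Three places need a change.

In Lemma 3, use $\eta^*=0^{|\eta|}$. This sends $F$ to a chain and is an embedding on each chain.

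In Steps 2 and 3, take $i=0$, $j=11$, $j'=1$, and let $k$ be the empty word. The two required elements of $G$ still exist. Now $\{i,k\}$ and $\{j,k\}$ are chains, and $i\perp j$.

In Lemma 4, induct on the number of maximal elements of $F$. If $F\subseteq2^{<\omega}$ is not a chain, let $\nu$ be a longest meet of two incomparable elements of $F$. For $\epsilon\in\{0,1\}$, the elements of $F$ extending $\nu\epsilon$ form a nonempty chain $Z_\epsilon$. Put $H=F\setminus(Z_0\cup Z_1)$. By induction, $p_{H\cup Y}$ is consistent for each nonempty finite chain $Y$ of proper extensions of $\nu$.

Suppose that $p_F=p_{H\cup Z_0}\cup p_{H\cup Z_1}$ is inconsistent, and obtain $\delta,\delta'$ from the two parts as before. For $\mu\unrhd\nu$, define $\delta_\mu$ by fixing $H$ and moving $Z_0$ onto $\{\mu0^s:1\le s\le|Z_0|\}$. Define $\delta'_\mu$ likewise using $Z_1$. If $\mu\perp\rho$ and $\mu<_{\rm lex}\rho$, then a single element of $G$ sends $\delta$ to $\delta_\mu$ and $\delta'$ to $\delta'_\rho$. So $\delta_\mu\wedge\delta'_\rho$ is inconsistent.

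Define $h$ as before with $\zeta=0^{|F|}$, and put $\gamma_\sigma=\delta_{h(\sigma)}\wedge\delta'_{h(\sigma)}$. These formulas are inconsistent on incomparable pairs. For a nonempty finite chain $A$, the set $Y=\{h(\sigma)0^s:\sigma\in A,\ 1\le s\le|F|\}$ is a chain, and the consistent set $p_{H\cup Y}$ implies $\gamma_\sigma$ for every $\sigma\in A$. This gives SOP₂, the required contradiction. ∎
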